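\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\allowdisplaybreaks
\title{The exact range of mixed $Q$-curvature rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 53C21; Secondary 35J60, 34C37, 53C24}
\keywords{Q-curvature, sigma-two curvature, Einstein metric, Obata theorem,
maximum principle, nonuniqueness}
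\begin{document}

\begin{abstract}
Fix $n\ge4$ and let $I_a=Q+a\sigma_2(A)$. We prove that constancy of $I_a$
characterizes the Einstein metrics in every closed positive Einstein conformal
class of dimension $n$ if and only if $-4\le a\le0$. No sign is assumed for the
scalar curvature of the conformal metric. Rigidity follows from a maximum
principle: in this range, positive $I_a$ forces positive scalar curvature.
For every $a>0$ we construct a counterexample on $\Sph^2\times\Sph^{n-2}$, so
the sign assumption in Wu's rigidity theorem can be dropped exactly when
$a\le0$. We also construct counterexamples for every $a<-4$. They have positive
scalar curvature if $-n(n+4)/(n-1)<a<-4$, and can be chosen with positive scalar
curvature for all $a<-4$ if $n\ge10$.
\end{abstract}
\maketitle

\section{Introduction}
By Obata's theorem~\cite{Obata}, a metric of constant scalar curvature that is
conformal to a closed Einstein metric is itself Einstein.
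V\'etois~\cite{Vetois} proved the analogue for $Q$-curvature in positive
Einstein classes. Neither theorem needs a pointwise curvature assumption on the
unknown metric.

Case~\cite{Case} studied the same problem for the conformally variational
family $I_a$. With $A_g$ the Schouten tensor and
$J_g=\tr_gA_g=R_g/(2(n-1))$, it is defined by
\[
 Q_g=-\Delta_gJ_g-2|A_g|^2+\frac n2J_g^2,\qquad
 \sigma_2(A_g)=\frac{J_g^2-|A_g|^2}2,\qquad
 I_a(g)=Q_g+a\sigma_2(A_g).
\]
He proved rigidity on one range of $a$ assuming $R_g\ge0$, and on a smaller
range without this assumption. He left open whether either range is optimal.
For $n\ge4$, Wu~\cite{Wu} recently proved rigidity under $R_g\ge0$ for all
$a\ge-4$, and showed that it fails for $a$ slightly below $-4$.

We decide the problem without the sign assumption, for every real $a$ and every
$n\ge4$. All metrics are smooth.

\begin{maintheorem}[Rigidity]\label{A}
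Let $(M^n,g_0)$, $n\ge4$, be a closed connected Einstein manifold with
$R_{g_0}>0$. Let $-4\le a\le0$, and let $g$ be conformal to $g_0$.
\begin{enumerate}
\item If $I_a(g)>0$ everywhere, then $R_g>0$ everywhere.
\item If $I_a(g)$ is constant, then $g$ is Einstein. Hence $g$ is a constant
multiple of $g_0$, up to a conformal diffeomorphism when $(M,g_0)$ is a round
sphere.
\end{enumerate}
\end{maintheorem}

Rigidity holds for no other value of $a$. Put $a_n:=-n(n+4)/(n-1)$.

\begin{maintheorem}[Sharpness]\label{B}
For every $n\ge4$ and every $a\notin[-4,0]$, there are a closed connected
Einstein manifold $(M^n,g_0)$ with $R_{g_0}>0$ and a non-Einstein conformal
metric $g$ with constant $I_a(g)$. They can be chosen as follows.
\begin{enumerate}
\item If $a>0$, then $M=\Sph^2\times\Sph^{n-2}$ and $R_g$ changes sign.
\item If $a<-4$ and $a\ne a_n$, then $(M,g_0)$ is the round sphere and $g$ is
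rotationally symmetric. If $a_n<a<-4$, then also $R_g>0$.
\item If $n\ge10$, then for every $a<-4$ there is an example with $R_g>0$.
\end{enumerate}
\end{maintheorem}

Together with~\cite{Wu}, part (3) shows that for $n\ge10$ rigidity under
$R_g\ge0$ holds if and only if $a\ge-4$. We do not prove (3) for $4\le n\le9$.
We also leave open dimension three, and whether the round sphere itself carries
counterexamples when $a>0$ or $a=a_n$.

\subsection{The maximum principle behind rigidity}
Write $g=u^2g_0$. For $n\ge5$ we add to $J_g$ a multiple $cp$ of a positive
quantity $p$ that is quadratic in $\nabla u$. For a suitable $c$ depending on
$a$, a power of $u$ is a barrier for $J_g+cp$. We then decrease $c$ to zero.
The margin in this argument carries a factor $n-4$. In dimension four we use
instead a monotonicity property of the equation, which lets us join $g$ to
$g_0$ through metrics with $I_a>0$.

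\subsection{Comparison with earlier results}
Without a sign assumption, rigidity was known at $a=0$~\cite{Vetois} and on an
interval with right endpoint $-2(n-2)/(n-1)$. The latter result goes back to
Gursky~\cite{Gursky} on $\Sph^4$ and to Case~\cite[Theorem~1.2]{Case}. The
interval was enlarged by Li--Wei~\cite{LW}, and its left endpoint was brought
to $-4$ by Wu~\cite{Wu}. Theorem~\ref{A} supplies the missing range
$-2(n-2)/(n-1)<a<0$. The formal limit $|a|=\infty$, constant $\sigma_2$, is
rigid without a sign assumption~\cite{WuSigma}.

Counterexamples were constructed by Gursky--Malchiodi~\cite{GM12} on $\Sph^4$
for $a=-64/9$ and $a=-232/27$, with a discussion of other coefficients below
$-16/3$. Wu~\cite{Wu} found examples on $\Sph^n$ with $R_g>0$ for
$-4-\eta_n<a<-4$, where $\eta_n$ is small and not explicit. The interval
$(a_n,-4)$ is explicit, and for $n=4$ it contains both values
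of~\cite{GM12}. We know of no earlier counterexample with $a>0$.

\subsection{The constructions}
On the sphere we shoot from the equator, using sign conditions that need no
small parameter. For $a>0$ we consider conformal factors depending on the
height function of $\Sph^2$. A weighted Pohozaev identity preserves their
monotonicity on a hemisphere and gives a priori bounds, so degree theory
applies. The same reduced equation holds on certain Einstein circle bundles,
where one coefficient takes a dense set of values. Bifurcation in that
coefficient gives Theorem~\ref{B}(3).

\subsection{Sources of the methods}
The step from $R_g\ge0$ to rigidity is Wu's. Gradient-corrected pointwise
estimates for biharmonic equations appear in Fazly--Wei--Xu~\cite{FWX}.
Positivity of scalar curvature is propagated along a path in
\cite{CGY,GM15}, and the case $a=0$ of Theorem~\ref{A}(1) is contained in
\cite{GM15,Vetois}. The four-dimensional monotonicity is the convexity used by
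Chang--Yang~\cite{CY} for determinant functionals. Symmetric shooting and the
conserved quantity of Section~\ref{s:radial} come from~\cite{GM12,Wu}.
Section~\ref{s:zonal} follows the general scheme of~\cite{FLN,GS} for
superlinear equations. The circle bundles are among those of
Wang--Ziller~\cite{WZ}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{s:id} collects identities, and Section~\ref{s:rig} proves
Theorem~\ref{A}. Sections~\ref{s:radial} and~\ref{s:zonal} prove parts (2) and
(1) of Theorem~\ref{B}. Section~\ref{s:bif} proves part (3) and treats $a=a_n$.

\section{Curvature identities}\label{s:id}
\subsection{Notation and conventions}
Throughout, $M$ is closed and connected, $n\ge4$,
$\Ric_{g_0}=(n-1)\lambda g_0$ with $\lambda>0$, and $g=u^2g_0=e^{2w}g_0$.
In Sections~\ref{s:id} and~\ref{s:rig}, unmarked objects refer to $g$, and the
subscript $0$ refers to $g_0$. We write $E=A-Jg/n$ and
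\[
 B=(n-1)a+n^2-4,\qquad \gamma=\frac{n-4}2,\qquad
 \Lambda_0=I_a(g_0)=\frac{nB\lambda^2}8 .
\]
Put $v=e^{\gamma w}$ and $h=\int_0^we^{\gamma r}\dd r$, so that
$v=1+\gamma h$. Other letters are local to the argument in which they are
introduced.

\subsection{Known formulas}
The definitions give
\begin{equation}\label{Ia}
 I_a=-\Delta J-\frac{a+4}2|E|^2+\frac B{2n}J^2
 =\frac{a+4}4Q-\frac a4\bigl(-\Delta J+\gamma J^2\bigr).
\end{equation}
The conformal transformation laws and the form of the Paneitz operator of an
Einstein metric (see~\cite{Case,LW}) give
\begin{align}
 A_g&=-\nabla_0^2w+\dd w\otimes\dd w+\tfrac12(\lambda-|\nabla_0w|_0^2)g_0,
 \label{schouten}\\
 ve^{4w}Q_g&=\Delta_0^2h-\tfrac12(n^2-2n-4)\lambda\Delta_0h+Q_{g_0}v.
 \label{paneitz}
\end{align}
Set $X=\nabla w$ and $p=\frac12(|X|^2+\lambda u^{-2})>0$. The Einstein
condition on $g_0$ reads
\begin{equation}\label{hess}
 \nabla^2u=u(pg-A),\qquad\text{so that}\qquad \Delta u=u(np-J).
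\end{equation}
In particular $J>0$ at a maximum of $u$. We include a short form of Wu's
argument.

\begin{proposition}[Wu~\cite{Wu}]\label{wu}
If $a\ge-4$, $J\ge0$, and $I_a(g)=\Lambda$ is constant, then $E=0$.
\end{proposition}
\begin{proof}
Pair~\eqref{hess} with the divergence-free tensor $Jg-A$ and integrate:
\[
 \mathcal D:=\frac n{n-1}\int u|E|^2=\int uJ(J-np)=-\int u\Delta J .
\]
Multiplying~\eqref{Ia} by $u$ therefore gives
$\Lambda\int u=\frac{n-2}2\mathcal D+\frac B2\int upJ$, where $B\ge0$.
Let $r=\min J\ge0$. At a minimum point, \eqref{Ia} gives
$\Lambda\le Br^2/(2n)$. By~\eqref{hess},
$n\int upJ\ge rn\int up=r\int uJ\ge r^2\int u$. Hence $\mathcal D\le0$.
\end{proof}

\subsection{Adding a gradient term to the scalar curvature}
\begin{proposition}
For a constant $c$, put $Z_c=J+cp$ and
$L_c=\Delta+c\langle X,\nabla\,\cdot\,\rangle$. Set
\[
 \delta=-\frac a2,\qquad b=2-c,\qquad K=\frac n2-\delta-\frac{b-\delta}n .
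\]
Then
\begin{align}
 L_cZ_c&=-I_a+KJ^2-cnp^2+cb\Bigl(\frac Jn+p\Bigr)|X|^2
 -(b-\delta)|E|^2+cb\,E(X,X),\label{Z}\\
 L_cu^{-K}&=K\bigl(J-np+(K+1-c)|X|^2\bigr)u^{-K}.\label{power}
\end{align}
\end{proposition}
\begin{proof}
By~\eqref{hess}, $\nabla X=pg-A-X\otimes X$. Its trace gives~\eqref{power}.
It also gives $\nabla p=-AX-pX$. Taking the divergence and using
$\dv A=\nabla J$, we find
\[
 \Delta p=|A|^2-np^2-\langle\nabla J+2\nabla p,X\rangle .
\]
Here $\nabla J+2\nabla p=\nabla Z_c-b(AX+pX)$. Add $c\Delta p$ to
$\Delta J=-I_a+(\frac n2-\delta)J^2-(2-\delta)|A|^2$ to obtain~\eqref{Z}.
\end{proof}

\section{Rigidity from a maximum principle}\label{s:rig}
In this section $-4\le a\le0$, so $0\le\delta\le2$.

\begin{lemma}\label{high}
Suppose $n\ge5$ or $\delta\ge\frac{n-2}{n-1}$. If $I_a(g)>0$, then $J>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: choose the constant.}
If $\delta\ge\frac{n-2}{n-1}$, let $c_0=0$. Otherwise $n\ge5$, and by
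continuity there is $c_0\in(0,2]$ with
\begin{equation}\label{c0}
 \delta=\frac{(2-c_0)\bigl(n(n-2)-4c_0\bigr)}{2n(n-1)} .
\end{equation}
For $0\le c\le c_0$ we have $b\ge\delta$ and $0\le K\le n/2$. We claim also
\begin{equation}\label{margin}
 2(n-1)c\delta^2\le(n-4)(n-2c)\,b(b-\delta).
\end{equation}
The left side increases with $c$ and the right side decreases, so it suffices
to take $c=c_0>0$. Then $b-\delta=b(n^2+4c)/(2n(n-1))$, and~\eqref{margin}
follows from
\[
 c\bigl(n(n-2)-4c\bigr)^2\le n^3(n-4)^2\le n(n-4)(n-2c)(n^2+4c).
\]
For the first inequality, the maximum of the left side on $[0,2]$ is $125$ if
$n=5$, and $2(n+2)^2(n-4)^2$ if $n\ge6$.

\emph{Step 2: a differential inequality.}
We show that for $0\le c\le c_0$,
\begin{equation}\label{super}
 L_cZ_c<V_cZ_c,\qquad V_c:=K(J-cp)+\frac{cb}n|X|^2 .
\end{equation}
If $c=0$, or if $c=2$ (which forces $\delta=0$), this is immediate
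from~\eqref{Z}. Otherwise $b>\delta$. Use
$E(X,X)^2\le\frac{n-1}n|E|^2|X|^4$ to maximize over $E$ in~\eqref{Z}, and then
use $|X|^2\le2p$. This gives
\begin{align*}
 L_cZ_c-V_cZ_c+I_a
 &\le cp^2\left[Kc-n+2b\Bigl(1-\frac cn\Bigr)
       +\frac{(n-1)cb^2}{n(b-\delta)}\right]\\
 &=cp^2\left[\frac{(n-1)c\delta^2}{n(b-\delta)}
       -\frac{(n-4)(n-2c)b}{2n}\right],
\end{align*}
which is nonpositive by~\eqref{margin}.

\emph{Step 3: a barrier at $c=c_0$.}
By~\eqref{power} and $|X|^2\le2p$, we have $L_cu^{-K}\le V_cu^{-K}$ provided
$2K(K+1-c)-2cb/n\le K(n-c)$. This condition is equivalent to
\[
 K\bigl((n-2)b-2(n-1)\delta\bigr)\le2cb .
\]
If $c_0=0$, the left side is nonpositive. Otherwise it equals $4Kcb/n\le2cb$
by~\eqref{c0}. Suppose now that $m=\min u^KZ_c\le0$. At a minimum point,
$Z_c-mu^{-K}$ attains its minimum value zero. There
$L_cZ_c\ge mL_cu^{-K}\ge V_cZ_c$, contrary to~\eqref{super}.
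Thus $Z_{c_0}>0$.

\emph{Step 4: remove the gradient term.}
If $\min J\le0$, then $c:=-\min(J/p)$ lies in $[0,c_0)$. The function $Z_c$
has minimum zero, which again contradicts~\eqref{super}.
\end{proof}

\begin{lemma}\label{four}
Suppose $n=4$ and $-4/3<a\le0$. If $I_a(g)>0$, then $J>0$.
\end{lemma}
\begin{proof}
Let $\theta=-a/4\in[0,1/3)$ and $\cN(w)=e^{4w}I_a(e^{2w}g_0)$. This operator
is unchanged when a constant is added to $w$, so we work with functions of
$g_0$-mean zero. Let $P$ be the Paneitz operator. By
\eqref{Ia}--\eqref{paneitz},
\begin{equation}\label{N}
 \cN(w)=(1-\theta)(P_{g_0}w+Q_{g_0})-\theta\dv_0(e^{2w}\nabla_0J)
 =\Lambda_0+\Delta_0^2w+\dv_0V,
\end{equation}
where $V$ is polynomial in $\nabla_0w$ and $\nabla_0^2w$, and
\[
 |V|\le C|\nabla_0w|\,W,\qquad W:=1+|\nabla_0w|^2+|\nabla_0^2w| .
\]

\emph{Step 1: monotonicity.}
Bochner's formula for $g=e^{2w}g_0$ gives
\[
 \int\varphi P\varphi
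 =\int(\Delta\varphi)^2+(2Jg-4A)(\nabla\varphi,\nabla\varphi)
 =\int2|\nabla^2\varphi|^2-(\Delta\varphi)^2+4J|\nabla\varphi|^2 .
\]
This integral is conformally invariant, and by~\eqref{paneitz} it is at least
$\|\Delta_0\varphi\|_2^2$. Here and below, function norms refer to $g_0$.
The variation of $J$ in the direction $\varphi$ is $-\Delta\varphi-2J\varphi$.
Hence
\begin{align*}
 \int\varphi\,\cN'(w)\varphi\,\dd v_{g_0}
 &=(1-\theta)\int\varphi P\varphi
   +\theta\int\bigl((\Delta\varphi)^2-2J|\nabla\varphi|^2\bigr)\\
 &=\Bigl(1-\frac{3\theta}2\Bigr)\int\varphi P\varphi
   +\theta\int\Bigl(|\nabla^2\varphi|^2+\frac12(\Delta\varphi)^2\Bigr)
 \ge\frac12\|\Delta_0\varphi\|_2^2 .
\end{align*}
So $\cN'(w)$ is invertible on functions of mean zero. Integration along a
segment gives
\begin{equation}\label{lip}
 \|w_1-w_2\|_{H^2}\le C\|\cN(w_1)-\cN(w_2)\|_2 .
\end{equation}

\emph{Step 2: a path to $g_0$.}
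Consider the equations
\[
 \cN(w_\tau)=(1-\tau)\Lambda_0+\tau\cN(w),\qquad 0\le\tau\le1 .
\]
The right side is positive and has mean $\Lambda_0$. The set of $\tau$
admitting a smooth solution contains $0$ and is open. By~\eqref{lip}, these
solutions form a precompact subset of $H^2$, hence of $W^{1,4}$. So for each
$\varepsilon>0$ we can write $|\nabla_0w_\tau|\le k_\tau+C_\varepsilon$ with
$\|k_\tau\|_4\le\varepsilon$. Put $m=\||\nabla_0w_\tau|W\|_2$, with $W$ formed
from $w_\tau$. The elliptic estimate for~\eqref{N}, the embedding
$H^1\subset L^4$, and H\"older's inequality give
\[
 \|w_\tau\|_{H^3}+\|W\|_4\le C(1+m),\qquad
 m\le\varepsilon\|W\|_4+C_\varepsilon\|W\|_2 .
\]
Since $\|W\|_2$ is bounded, $w_\tau$ is bounded in $H^3$. Then~\eqref{N} bounds
it in $W^{3,r}$, first for $r<4$ and then for all finite $r$, and standard
bootstrapping bounds all derivatives. The set of $\tau$ is therefore closed.
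We obtain a continuous path of metrics with $I_a>0$, and it ends at $w$
by~\eqref{lip}.

Along this path $\min J$ is never zero, since~\eqref{Ia} would give $I_a\le0$
at a minimum point. It is positive for $\tau=0$, hence for $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemmas~\ref{high} and~\ref{four} prove (1). For (2), we find the sign of the
constant as in~\cite{Case}. Multiplying~\eqref{paneitz} by $v$ and integrating
gives $\int Q_g\,\dd v_g>0$. Since $J\not\equiv0$, the second expression
in~\eqref{Ia} shows that $I_a(g)>0$ unless $(n,a)=(4,-4)$. In the first case
$J>0$ by (1). In the exceptional case $\Delta J$ is constant, so $J$ is
constant, and it is positive by~\eqref{hess}. Proposition~\ref{wu} and Obata's
classification~\cite{Obata} finish the proof.
\end{proof}

\section{The radial equation and examples on the sphere}\label{s:radial}
\subsection{A first-order system}
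Let $g=e^{2\phi(t)}(\dd t^2+g_{\Sph^{n-1}})$ with $\phi(0)=0$, and set
\[
 x=-\phi',\quad q=1-x^2,\quad \psi=x'-q,\quad \chi=\psi'+4x\psi,\quad
 \eta=\chi-(n+2)x\psi,\quad k=e^{-2\phi}q .
\]
The Schouten eigenvalues are $k/2$, with multiplicity $n-1$, and
$k/2+e^{-2\phi}\psi$. Thus $g$ is not Einstein if $\psi\not\equiv0$, and
\begin{equation}\label{mono}
 J=\frac n2k+e^{-2\phi}\psi,\quad J'=e^{-2\phi}\eta,\quad
 k'=-2e^{-2\phi}x\psi,\quad (e^{-4\phi}\psi)'=e^{-4\phi}\chi .
\end{equation}
Put $D=\frac B2+2(n+1)=\frac{n-1}2(a-a_n)$ and consider the system
\begin{equation}\label{sys}
 x'=q+\psi,\qquad \psi'=\chi-4x\psi,\qquad \chi'=(n-2)x\chi+\psi\Gamma_1,
 \qquad \Gamma_1:=Dq+2n\psi .
\end{equation}
It is the radial system of~\cite{Wu} in different variables. The last two
equations can be read as a homogeneous linear system for $(\psi,\chi)$. So the
zeros of $\psi$ are simple unless $\psi\equiv0$. With
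$\Gamma_2:=\Gamma_1-(n+2)x'$, direct differentiation gives
\begin{equation}\label{gam}
\begin{aligned}
 \eta'&=-4x\eta+\psi\Gamma_2,\\
 \Gamma_1'&=2n\chi-2x\Gamma_1-(2D+4n)x\psi,\\
 \Gamma_2'&=(n-2)\eta-2x\Gamma_2-(n-1)(a+4)x\psi .
\end{aligned}
\end{equation}
Since $e^{4\phi}\Delta_gJ=\eta'+(4-n)x\eta$, equations~\eqref{Ia},
\eqref{sys} and~\eqref{gam} yield
\begin{equation}\label{K}
 I_a(g)=-ne^{-4\phi}\cK,\qquad
 \cK:=-x\eta+q\psi+\frac12\psi^2-\frac B8q^2,\qquad \cK'=-4x\cK .
\end{equation}
Hence every solution of~\eqref{sys} has constant $I_a$. We always take
$x(0)=\chi(0)=0$. Then $\phi,\psi$ are even and $x,\chi,\eta$ are odd.

\begin{lemma}[Smooth poles]\label{pole}
If the solution is global, $x\to1$, and
$\int_0^\infty(|1-x|+|\psi|)\dd t<\infty$, then $g$ extends to a smooth metric
in the round conformal class of $\Sph^n$.
\end{lemma}
\begin{proof}
The system for $(\psi,\chi)$ is an integrable perturbation of a constant system
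with eigenvalues $-4$, $n-2$ and eigenvectors $(1,0)$, $(1,n+2)$. By Levinson's
theorem~\cite[Chapter~3, Theorem~8.1]{CL}, it has a basis of solutions
asymptotic to the corresponding exponential solutions. As $\psi$ is integrable,
$\psi=O(e^{-4t})$. The function $U=\phi+t$ converges, so~\eqref{mono} shows
that $k$ and $|A|$ are bounded.

In the stereographic chart with radius $r=e^{-t}$, the metric is $e^{2U}$ times
the flat one. We have $U_r=(x-1)/r=O(r)$ and $U_{rr}=(1-x-x')/r^2=O(1)$, so
$U\in C^{1,1}$. By~\eqref{Ia}, both $J$ and $\Delta_gJ$ are bounded off the
origin. The singularity is therefore removable, and $J\in C^{1,\alpha}$.
Schauder estimates, applied alternately to the Euclidean equation
$-\Delta U=e^{2U}J+\frac{n-2}2|\nabla U|^2$ and to~\eqref{Ia}, give smoothness.
Evenness handles the other pole.
\end{proof}

\subsection{Shooting from the equator}
\begin{proof}[Proof of Theorem~\ref{B}(2) for $a_n<a<-4$]
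Here $0<D<(n^2+4)/2$. Take $\psi(0)=-\mu$ and set
\[
 \mu_*=\max\Bigl\{\frac D{2n},\frac{D-n-2}{n-2}\Bigr\}\in(0,n/2).
\]
For $\mu>\mu_*$, both $\Gamma_i(0)$ are negative, so $\chi'(0),\eta'(0)>0$.
Let $\mathcal U$ be the set of $\mu>\mu_*$ for which $\psi$ has a first zero
$t_0>0$ and $\chi,\eta>0$ on $(0,t_0]$. This set is open.

\emph{Step 1: $n/2\in\mathcal U$.}
For $\mu=n/2$ we have $J(0)=0$, $k(0)=1$ and $x'(0)<0$. Let $(0,t_0)$ be the
maximal interval on which $x<0$, $\psi<0$ and $\eta>0$. By~\eqref{mono}, $k$
decreases there and $0<J<nk/2$. Thus $|x|<1$ and $|\psi|<n/2$, which excludes
blow-up in finite time. Constancy of $e^{-4\phi}\cK$ reads
\[
 -e^{-2\phi}xJ'=\frac12J\bigl((n-2)k-J\bigr)+\frac{(n-1)|a+4|}8(1-k^2).
\]
Since $n/2\le n-2$, the right side has a positive lower bound away from $t=0$.
So does $J'$, because $\phi\ge0$. As $J<n/2$, we get $t_0<\infty$. Moreover
$x\eta\ne0$ at $t_0$, so $\psi(t_0)=0$. Finally $\chi\ge\eta>0$ on $(0,t_0]$.

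\emph{Step 2: values near $\mu_*$ are not in $\mathcal U$.}
Take $\mu=\mu_*$. If $\Gamma_1(0)=0>\Gamma_2(0)$, then $x'(0)>0$,
$\chi'(0)=0$, and~\eqref{gam} gives $\chi'''(0)=-(2D+4n)\mu^2x'(0)<0$.
If $\Gamma_2(0)=0>\Gamma_1(0)$, then $x'(0)<0$, $\eta'(0)=0$, and
$\eta'''(0)=-(n-1)(a+4)\mu^2x'(0)<0$. In either case $\chi$ or $\eta$ becomes
negative before $\psi$ vanishes, and this persists for nearby $\mu$.

If both $\Gamma_i(0)$ vanish, then $D=2n$, $\mu_*=1$, and the solution is the
equilibrium $(0,-1,0)$. Its variation in $\mu$ satisfies $\dot\chi=-2n\dot x$,
$\dot x''=(4-2n)\dot x$ and $\dot x'(0)=-1$. So for nearby $\mu$, $\chi$ again
changes sign while $\psi<0$.

\emph{Step 3: the limiting trajectory.}
Let $\mu\in(\mu_*,n/2)$ be the left endpoint of the component of $\mathcal U$
containing $n/2$. By continuity, $\chi,\eta\ge0$ as long as $\psi<0$. Suppose
one of them vanishes at such a time $t>0$. This zero is a local minimum.
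\begin{itemize}
\item If $\chi=0$, then $\Gamma_1=0$ and $0\le\chi''=-(2D+4n)x\psi^2$, while
$0\le\eta=-(n+2)x\psi$.
\item If $\eta=0$, then $\Gamma_2=0$ and $0\le\eta''=-(n-1)(a+4)x\psi^2$, while
$0\le\chi=(n+2)x\psi$.
\end{itemize}
In both cases $x=0$. Then $\chi=\eta=\Gamma_1=\Gamma_2=x'=0$, and the solution
is an equilibrium. This contradicts $\chi'(0)>0$. Hence $\chi,\eta>0$ while
$\psi<0$. At a first zero of $\psi$ we would have $\chi=\eta=\psi'>0$. Since
$\mu\notin\mathcal U$, there is no such zero.

By~\eqref{mono}, $J\ge J(0)=n/2-\mu>0$. As in Step 1, $x$ and $\psi$ are
bounded and the solution is global. Also
\begin{equation}\label{size}
 1\ge q\ge\tfrac2nJ(0)e^{2\phi},\qquad |\psi|\le\mu e^{4\phi}.
\end{equation}

\emph{Step 4: convergence to the pole.}
Suppose $\phi$ is bounded. Then $\chi$ and $\eta$ are integrable
by~\eqref{mono}, and $|\chi'|\le C(1+\chi)$ gives $\chi\to0$. A limit of time
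translates solves~\eqref{sys} with $\chi=\eta=0$ and $\inf q>0$. It cannot have
$\psi\equiv0$, since then $x'=q$ and $x$ would be unbounded. So it has
$x\equiv0$, $\psi\equiv-1$ and $D=2n$. Then $B=-4$, and $\cK=0$ in the limit.
But in this case $\mu>\mu_*=1$ and $e^{-4\phi}\cK\equiv\frac12(1-\mu)^2>0$,
a contradiction.

By~\eqref{size}, $\phi$ is bounded above, so $\inf\phi=-\infty$. Choose a time
at which $x>0$ and $\phi$ is so negative that~\eqref{size} gives
$|\psi|\le q/2$. From then on $\phi$ decreases and $x'\ge q/2$. Thus $1-x$ and
$\psi$ decay exponentially, and Lemma~\ref{pole} applies. The bound
$J\ge J(0)>0$ extends to the poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2) for $a<a_n$]
Now $D<0$. Take $\psi(0)=\mu>0$, and let $\mathcal U$ be the open set of $\mu$
for which $\psi$ has a zero. For $t>0$, and as long as $\psi>0$, we have $x>0$,
and the condition $x>1$ persists once it holds.

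Small $\mu$ belong to $\mathcal U$. Indeed, the variation at $\mu=0$, where
$\phi=-\log\cosh t$, solves
\[
 (e^{(n-2)\phi}\dot\chi)'=De^{(n-2)\phi}q\dot\psi,\qquad
 (e^{-4\phi}\dot\psi)'=e^{-4\phi}\dot\chi .
\]
If $\dot\psi$ stayed positive, then eventually
$(e^{-4\phi}\dot\psi)'\le-\varepsilon e^{-(n+2)\phi}$ for some $\varepsilon>0$,
which is absurd.

No $\mu>N:=\max\{1,|D|/(2n)\}$ belongs to $\mathcal U$. To see this, note that
$\Xi=\psi-Nq$ satisfies $\Xi'=\chi-2x\Xi+2(N-1)x\psi$. While $\psi,\Xi>0$, we
have $\Gamma_1>0$ and hence $\chi\ge0$. So neither $\psi$ nor $\Xi$ can vanish.

Let $\mu$ be the smallest positive number outside $\mathcal U$. Its solution
has $\psi>0$. It never enters the open forward-invariant set
$\{x>1,\psi>0,\chi>0\}$, since $\mu\in\overline{\mathcal U}$.
If $x\le1$ throughout, then $x'=q+\psi$ gives $\int(q+\psi)\le1$. The linear
system for $(\psi,\chi)$ then cannot blow up, and $x$ increases to $1$.
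Otherwise $x>1$ and $\chi\le0$ from some time on. Then $\psi'\le-4\psi$ and
$(x-1)'\le-2(x-1)+\psi$. In both cases Lemma~\ref{pole} applies.
\end{proof}

For $a=a_n$, system~\eqref{sys} gives
$(e^{(n-2)\phi}\chi)'=2ne^{(n-2)\phi}\psi^2$. No solution with $\psi\not\equiv0$
can then close at both poles, so this value needs another construction.

\section{The zonal equation and examples for positive $a$}\label{s:zonal}
\subsection{The reduced equation}
Suppose $(M,g_0)$ carries a nonconstant function $t$ with
\begin{equation}\label{t}
 |\nabla_0t|_0^2=\omega:=1-t^2,\qquad \Delta_0t=-2t .
\end{equation}
The basic example is the height function of the unit $\Sph^2$ in the Einstein
product $\Sph^2\times\Sph^{n-2}$, for which $\lambda=1/(n-1)$.
For $w=w(t)$, put $x=w'$, $\zeta=h'=vx$, $\beta=2+\lambda(B/2-n)$, and
\begin{gather*}
 C_3=\frac{a\omega\omega'\zeta^3}{12v},\qquad
 C_4=\frac{a(n-1)\omega^2\zeta^4}{24v^2},\\
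 S=\partial_\zeta(C_3+C_4),\qquad
 T=-\partial_h(C_3+C_4)=\frac\gamma v(C_3+2C_4).
\end{gather*}

\begin{lemma}
The equation $I_a(g)=\Lambda$ is equivalent to
\begin{equation}\label{ode}
 Y'+T=f,\qquad Y:=(\omega^2\zeta')'-\beta\omega\zeta+S,\qquad
 f:=v(\Lambda e^{4w}-\Lambda_0).
\end{equation}
\end{lemma}
\begin{proof}
We have $\Delta_0h=(\omega\zeta)'$ and
$\Delta_0^2h=((\omega^2\zeta')'-2\omega\zeta)'$.
For $H=-\nabla_0^2w+\dd w\otimes\dd w$, Bochner's formula for $g_0$ gives
\[
 \tr H=\omega x^2-(\omega x)',\qquad
 \sigma_2(H)=\tfrac14(\omega\omega'x^2)'-\tfrac12\omega\omega'x^3
 +\tfrac{n-1}2\lambda\omega x^2 .
\]
By~\eqref{schouten},
\[
 e^{4w}\sigma_2(A_g)=\sigma_2(H)+\tfrac{n-1}2(\lambda-\omega x^2)\tr H
 +\tfrac{n(n-1)}8(\lambda-\omega x^2)^2 .
\]
Multiplying by $av$ and using $v'=\gamma\zeta$, we get
\[
 ave^{4w}\sigma_2(A_g)=\tfrac{n(n-1)}8a\lambda^2v
 -\tfrac{n-1}2a\lambda(\omega\zeta)'+S'+T .
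\]
Now add~\eqref{paneitz}.
\end{proof}

Let $P_j$ be the Legendre polynomial of degree $j$, and $\ell=j(j+1)$. For
$\Lambda=\Lambda_0$, the linearization of $Y'+T-f$ at $w=0$ multiplies $P_j$ by
\begin{equation}\label{lin}
 \ell(\ell-2+\beta)-4\Lambda_0=(\ell+\lambda B/2)(\ell-n\lambda).
\end{equation}

\subsection{A weighted Pohozaev inequality}
For the rest of this section, $a>0$ and $\lambda=1/(n-1)$, so
$\beta,\Lambda_0>0$. Constants $C$ depend only on $n$ and $a$. We work on
$[-1,0]$ and write $s=1+t$, so that $s\le\omega\le2s$ and
$0\le\omega'/\omega\le1/s$.

Call a smooth solution $(w,\Lambda)$ of~\eqref{ode} on $[-1,0]$
\emph{monotone} if
\[
 w(-1)=0,\qquad \zeta\ge0,\qquad \zeta(0)=0,\qquad Y(0)\le0 .
\]
For such a solution $C_3,C_4,S,T\ge0$ and $Y(-1)=0$. The positive part $f_+$ is
nondecreasing, and $f$ stays nonnegative once it is nonnegative.

\begin{lemma}\label{poh}
For a monotone solution, let $t_1=-1$, or let $t_1\in(-1,0)$ be a zero of
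$\zeta$. Then
\begin{gather}
 \zeta\le e^{2\beta s/3}\bigl(\zeta(t_1)+\tfrac23sf_+\bigr)
 \quad\text{on }[t_1,0],\label{upper}\\
 \frac12\zeta'(0)^2+\int_{t_1}^0\omega^{2/3}\zeta
 \Bigl(f-\frac89f_++\frac{a\zeta^2}{9v}-\frac{4\zeta(t_1)}{3s}\Bigr)\dd t\le0 .
 \label{key}
\end{gather}
\end{lemma}
\begin{proof}
In both cases $\omega^2\zeta'$ vanishes at $t_1$. From $Y'\le f$ we get
$Y\le sf_+$, so $(\omega^2\zeta')'\le\omega(\beta\zeta+f_+)$. Since
$\int_{-1}^t\omega\le\frac23\omega^2$, it follows that
$\zeta'(t)\le\frac23(\beta\max_{[t_1,t]}\zeta+f_+(t))$. Gronwall's inequality
gives~\eqref{upper}.

Let $k$ be $\omega^{2/3}$ or a smooth function. Multiply~\eqref{ode} by
$k\zeta$ and integrate by parts on $[t_1,0]$, using $S\zeta=3C_3+4C_4$ and
$(C_3+C_4)'=S\zeta'-T\zeta+\partial_t(C_3+C_4)$. Here $\partial_t$ acts only on
$\omega$ and $\omega'$. The boundary terms at $t_1$ vanish, and we obtain
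\begin{equation}\label{pohid}
\begin{split}
 \frac12k(0)\zeta'(0)^2+\int kf\zeta
 ={}&\int\Bigl(3k'-\frac{2k\omega'}\omega\Bigr)
       \Bigl(\frac12\omega^2\zeta'^2-C_4\Bigr)\\
 &+\frac12\int\bigl[\beta(\omega k'-\omega'k)-(\omega^2k'')'\bigr]\zeta^2\\
 &+\frac a{12}\int\bigl[k(\omega\omega')'-2k'\omega\omega'\bigr]\frac{\zeta^3}v .
\end{split}
\end{equation}
Take $k=\omega^{2/3}$, which makes the first integral on the right vanish.
Since $\omega'^2=4(1-\omega)$, the last bracket is
$-k(2\omega+\omega'^2/3)\le-4k/3$. The coefficient of $\zeta^2$ is $k\Theta$,
where
\[
 \Theta=\frac{\omega'}\omega\Bigl(\frac{8+10\omega}{27}-\frac{\beta\omega}6\Bigr)
 \le\frac{(4-\beta s)_+}{6s}.
\]
Now $\max_y(4-y)e^{2y/3}=\frac32e^{5/3}<8$. So~\eqref{upper} gives
$\Theta\zeta\le\frac89f_++4\zeta(t_1)/(3s)$, and~\eqref{key} follows.
\end{proof}

\begin{lemma}[Strict monotonicity]\label{strict}
A nonconstant monotone solution has $\zeta>0$ on $[-1,0)$ and $\zeta'(0)<0$.
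\end{lemma}
\begin{proof}
Suppose $\zeta(t_1)=0$ with $t_1<0$. If $t_1=-1$, then~\eqref{ode} gives
$f(-1)=8\zeta'(-1)\ge0$. Otherwise $Y(t_1)=\omega^2\zeta''(t_1)\ge0$, so
$\int_{-1}^{t_1}f\ge0$. In both cases $f\ge0$ on $[t_1,0]$. Then~\eqref{key}
forces $\zeta=0$ there, and $w$ is constant by ODE uniqueness.

Suppose $\zeta'(0)=0$. Then $0\le\zeta''(0)=Y(0)\le0$. Hence
$\int_{-1}^0f\ge0$ and $\zeta'''(0)=f(0)\ge0$. As $\zeta\ge0$ on the left of
$0$, we must have $f(0)=0$. Again $w$ is constant by uniqueness.
\end{proof}

\begin{lemma}[A priori bounds]\label{bounds}
Monotone solutions satisfy $|\Lambda|+|Y(0)|+\|w\|_{C^2[-1,0]}\le C$.
\end{lemma}
\begin{proof}
Put $\xi=\zeta(-1)$, and use Lemma~\ref{poh} with $t_1=-1$.

\emph{Step 1: $\Lambda\le C(1+\xi^{8/5})$.}
We may assume $\Lambda\ge2\Lambda_0$, so that $f\ge\Lambda/2$. Where
$sf\ge24\xi$, the last term in~\eqref{key} is absorbed by half of $f/9$.
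Elsewhere $s\le48\xi/\Lambda$, and $\zeta\le C\xi$ by~\eqref{upper}. With
$\mathcal M=\xi^2(\xi/\Lambda)^{2/3}$, we conclude that
\[
 \zeta'(0)^2+\int\omega^{2/3}\zeta\Bigl(f+\frac\xi s+\frac{\zeta^2}v\Bigr)
 \le C\mathcal M .
\]
By~\eqref{upper}, also $\int\omega^{-1/3}\zeta^2\le C\mathcal M$.
The function $k=\omega^{2/3}\int_{-1}^t\omega^{-2/3}$ is smooth on $[-1,0]$, is
$O(\omega)$, and satisfies $3k'-2k\omega'/\omega=3$. So~\eqref{pohid} gives
$\int(\omega^2\zeta'^2-2C_4)\le C\mathcal M$. Multiplying~\eqref{ode} by $v$
now yields
\[
 \frac\Lambda2\le\int fv=Y(0)v(0)
 +\gamma\int\bigl(\omega^2\zeta'^2+\beta\omega\zeta^2-2C_3-2C_4\bigr)
 \le C\mathcal M,
\]
which proves the claim.

\emph{Step 2: $N:=\xi+|\Lambda|^{1/2}$ is bounded.}
Suppose $N\to\infty$ along a sequence. By Step 1 we may assume
$\Lambda/N^2\to\bar\Lambda\le0$. Regard $w$, $\zeta/N$ and $Y/N$ as functions of
$r=Ns$. Since $f_+/N^2\le o(1)e^{(\gamma+4)w}$ and
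$0\le\dd w/\dd r\le\zeta/N$, inequality~\eqref{upper} bounds $w$ and $\zeta/N$
on bounded $r$-intervals. Integrating~\eqref{ode} twice bounds the
$r$-derivative of $\zeta/N$. A subsequence therefore converges locally
uniformly on $[0,\infty)$. Keeping the same letters for the limit, we have
$\zeta\ge0$, $\zeta(0)+|\bar\Lambda|^{1/2}=1$, and
\[
 4r^2\zeta'=\int_0^r(Y-S),\qquad Y=\int_0^r(\bar\Lambda ve^{4w}-T).
\]
In $S$ and $T$, the functions $\omega,\omega'$ are now replaced by $2r,2$.

The function $Y$ is nonincreasing. If $Y\not\equiv0$, then
$\zeta'\le-\varepsilon/r$ for some $\varepsilon>0$ and all large $r$,
contradicting $\zeta\ge0$. So $Y\equiv0$, which forces $\bar\Lambda=0$,
$\zeta(0)=1$ and $\gamma=0$. Put $m=\int_0^rS>0$. Then
\[
 \zeta(r)\ge\int_r^\infty\frac{m(\rho)}{4\rho^2}\dd\rho\ge\frac{m(r)}{4r},
 \qquad m'\ge ar\zeta^2\ge\frac{am^2}{16r}.
\]
Thus $m$ blows up at a finite $r$, a contradiction.

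\emph{Step 3: $w'$ is bounded.}
If $\gamma=0$, then $Y'=f$. The sign pattern of $f$ and $Y(-1)=0\ge Y(0)$ give
$Y\le0$. So~\eqref{upper} holds without the term $f_+$, and $w'\le C$.

Let $\gamma>0$. It suffices to bound $\Lambda e^{4w(0)}$ from above, since then
$f_+\le Cv$ and~\eqref{upper} gives $w'=\zeta/v\le C$. We may assume $\Lambda>0$
and $w(0)>2$. By~\eqref{upper} and Step 2, there is a uniform $s_0>0$ such that
$w\le1$ and $\zeta\le C$ for $s\le s_0$. Since $f\ge-\Lambda_0v$ and
$\gamma\zeta=v'$, inequality~\eqref{key} gives
\[
 \int\omega^{2/3}f_+\zeta\le C\int(v+s^{-1/3})\zeta\le Cv(0)^2 .
\]
The interval where $w\ge w(0)-1$ contributes at least
$s_0^{2/3}e^{-2\gamma}(\Lambda e^{4w(0)-4}-\Lambda_0)_+v(0)^2$ to the left side.
This gives the required bound.

Finally, integrating~\eqref{ode} once bounds $Y/s$, and integrating again
bounds $\zeta'$.
\end{proof}

\subsection{The degree argument}
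\begin{proof}[Proof of Theorem~\ref{B}(1)]
Let $\mathcal X=\{x\in C^1[-1,0]:x(0)=0\}$, and let $\mathcal P$ be the open
cone of those $x$ with $x>0$ on $[-1,0)$ and $x'(0)<0$. Let $z=\mathcal Gy$ be
the bounded solution of
\[
 -(\omega^2z')'+\beta\omega z=\omega y,\qquad z(0)=0 .
\]
This is the Dirichlet problem for $-\Delta+\beta$ on a hemisphere of $\Sph^4$,
for functions of the height. The formula
$z'=\omega^{-2}\int_{-1}^t\omega(\beta z-y)$ shows that $\mathcal G$ maps $C^i$
boundedly to $C^{i+1}$. By the maximum principle, it maps nonzero nonnegative
functions into $\mathcal P$.

Given $\sigma\in\mathbb R$ and $x\in\mathcal X$, put $w=\int_{-1}^tx$ and form
$v,\zeta,S,T$. Choose the unique $\Lambda$ for which
$\widetilde Y:=\int_{-1}^t(f-T)$ satisfies $\widetilde Y(0)=-\sigma$. Define
\[
 \mathcal T_\sigma(x)=v^{-1}\mathcal G\bigl((S-\widetilde Y)/\omega\bigr).
\]
This map is smooth and compact in $(\sigma,x)$, and its fixed points are smooth.
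For $\sigma\ge0$, the fixed points in $\overline{\mathcal P}$ are monotone
solutions with $Y(0)=-\sigma$. By Lemma~\ref{bounds}, they lie in a fixed open
ball $\mathcal B$, and there are none for large $\sigma$. By
Lemma~\ref{strict}, there are none on $\partial\mathcal P$ if $\sigma>0$.
Hence the Leray--Schauder degree satisfies
\begin{equation}\label{deg}
 \deg(\mathrm{Id}-\mathcal T_\sigma,\mathcal P\cap\mathcal B,0)=0
 \qquad\text{for all }\sigma>0 .
\end{equation}

We have $\mathcal T_0(0)=0$. The derivative $L$ of $\mathcal T_0$ at $0$ is
$Lx=\mathcal G(y/\omega)$, where $-y''=4\Lambda_0x$ and $y(-1)=y(0)=0$. So $L$
is compact and preserves nonnegativity. The functions $P_j'$, $j=2,4,\dots$,
span a dense subspace of $\mathcal X$. They are eigenfunctions of $L$ with
eigenvalues $4\Lambda_0/(\ell(\ell-2+\beta))$, which lie in $(0,1)$
by~\eqref{lin}. Thus $L$ has spectral radius less than one. For small
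$\sigma>0$, there is therefore a unique fixed point near $0$. It has index one,
and it equals
\[
 x_\sigma=\sigma\sum_{i\ge0}L^i\mathcal G(s/\omega)+o(\sigma)\in\mathcal P .
\]
If $\mathcal T_0$ had no nonzero fixed point in $\overline{\mathcal P}$,
compactness would make $x_\sigma$ the only fixed point of $\mathcal T_\sigma$
there for small $\sigma$. This contradicts~\eqref{deg}.

We thus have a nonconstant solution with $\zeta(0)=Y(0)=0$, that is,
$w'(0)=w'''(0)=0$. Its even extension is a smooth solution of~\eqref{ode} on
$[-1,1]$. The resulting metric on $\Sph^2\times\Sph^{n-2}$ is not Einstein, by
Obata's classification. Its scalar curvature is negative somewhere by
Proposition~\ref{wu}, and positive somewhere by~\eqref{hess}.
\end{proof}

\section{Positive scalar curvature and the remaining parameter}\label{s:bif}
Now let $a\le a_n$ and $\Lambda=\Lambda_0$, which is negative. Let $F(h)$ be the
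primitive of $f$ with $F(0)=0$. Then~\eqref{ode} is the Euler--Lagrange
equation of
\begin{equation}\label{F}
\begin{split}
 \cF(h)&=\frac12\int_{-1}^1
 \bigl(\omega^2\zeta'^2+\beta\omega\zeta^2-2C_3-2C_4-2F\bigr)\dd t\\
 &=\frac1{4\pi}\int_{\Sph^2}\Bigl((\Delta h)^2+(\beta-2)|\nabla h|^2
 -\frac{a|\nabla h|^2\Delta h}{2v}-\frac{a|\nabla h|^4}{4v^2}-2F\Bigr).
\end{split}
\end{equation}
In the second line, $h$ is viewed as a zonal function on the unit two-sphere,
that is, a function of the height $t$. Smooth zonal functions are smooth in
$t\in[-1,1]$.

\subsection{Bifurcation on Einstein circle bundles}
Write $\lambda=1/((n-1)K)$. Call $K$ \emph{realized} if~\eqref{t} holds on some
closed connected Einstein $n$-manifold with this $\lambda$ that is not a round
sphere. After rescaling, this means $\Ric=g$, $|\nabla t|^2=K\omega$ and
$\Delta t=-2Kt$.

\begin{lemma}\label{dense}
The realized values are dense in $[1,2]$ if $n=5$ or $n\ge7$, and dense in
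$[1,4]$ if $n\ge10$.
\end{lemma}
\begin{proof}
Take two round two-spheres of curvatures $K_1=1+\cos^2\vartheta$ and
$K_2=1+\sin^2\vartheta$, with area forms $\Omega_1,\Omega_2$. The periods of
$\Omega=\sqrt2(\cos\vartheta\,\Omega_1+\sin\vartheta\,\Omega_2)$ are
commensurable for a dense set of $\vartheta\in(0,\pi/2)$. For these
$\vartheta$, a circle bundle over the product, with suitable fibre length, has
a connection form $\alpha$ with $\dd\alpha=\Omega$. The metric
$\alpha^2+g_1+g_2$ has vertical Ricci eigenvalue
$\cos^2\vartheta+\sin^2\vartheta$, and horizontal ones $K_1-\cos^2\vartheta$ and
$K_2-\sin^2\vartheta$; see~\cite{WZ}. So $\Ric=g$. The fibres are totally
geodesic, and the height function of the first sphere realizes $K_1$ in
dimension five.

Take the product with $\Sph^2$ or $\Sph^3$, normalized by $\Ric=g$. By the
identity or the Hopf map, this factor submerses with totally geodesic fibres
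onto a two-sphere of curvature $K'=1$ or $K'=2$. Let $y,y'$ be the unit position
vectors on the spheres of curvatures $K_1,K'$. Then $t=\langle y,y'\rangle$
realizes $K_1+K'$. These values are dense in $[2,3]$ in dimension seven, and in
$[3,4]$ in dimension eight. Further products with spheres raise the dimension by
any integer at least two.
\end{proof}

\begin{lemma}\label{bif}
Let $n\ge5$ and $a\le a_n$. Suppose $-B/(2(n-1))=j(j+1)K_0$ with $K_0>1$, where
either $j$ is even, or $j=1$ and $K_0\le3$. Then every neighborhood of $K_0$
contains an open interval of $K$ for which~\eqref{ode} has a nonconstant
solution on $[-1,1]$ with $J>0$.
\end{lemma}
\begin{proof}
At $K=K_0$, put $\tau=n\lambda\in(0,5/4)$. Then $\beta=2-\ell-\tau$ and
$\Lambda_0=-\ell\tau/4$. By~\eqref{lin}, the kernel of the linearization on
zonal functions is spanned by $P_j$, and its eigenvalue crosses zero with
nonzero speed as $K$ varies. The Crandall--Rabinowitz theorem~\cite{CR} gives a
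smooth curve of solutions
\[
 h_\varepsilon=\varepsilon P_j+\varepsilon^2h_2+O(\varepsilon^3),\qquad
 h_2\perp P_j,\qquad K=K(\varepsilon),\quad K(0)=K_0,
\]
in $C^{4,\alpha}(\Sph^2)$. They are smooth, and by~\eqref{schouten} they have
$J>0$ for small $\varepsilon$. It remains to show that $K(\varepsilon)$ is not
constant near $0$. If it were, the $h_\varepsilon$ would be critical points of
a single functional, and $\cF(h_\varepsilon)$ would vanish identically.
We exclude this using
\[
 -2F=\ell\tau\Bigl(h^2+\frac{\gamma+4}3h^3
 +\frac{(\gamma+4)(4-\gamma)}{12}h^4\Bigr)+O(h^5).
\]

Let $j$ be even. Legendre's equation gives
$\int\omega\omega'P_j'^3=-\frac32\ell^2\int P_j^3$, and $\int P_j^3>0$ by the
classical formula for triple products of Legendre polynomials. The coefficient
of $\varepsilon^3$ in $\cF(h_\varepsilon)$ is
\[
 \frac\ell{24}\bigl(3a\ell+2(n+4)\tau\bigr)\int_{-1}^1P_j^3 .
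\]
It is negative, since $a<-(n+4)$ and $\ell>\tau$.

Let $j=1$. The coefficient of $\varepsilon^4$ is a quadratic function of $h_2$,
and the equation at order $\varepsilon^2$ says that $h_2$ is its critical point.
Its linear part is the pairing with an even quadratic polynomial. Hence
$h_2=y_0+y(t^2-\frac13)$, and the equation for $y_0$ gives
$y_0=-(\gamma+4)/6$. With $\Sigma=-\frac32a-\tau(\gamma+4)$, substitution
in~\eqref{F} shows that the coefficient is
\[
 \tfrac4{45}\bigl[4(6-\tau)y^2-2\Sigma y+(\gamma+1)\Sigma\bigr].
\]
This is positive for all $y$ if $0<\Sigma<2(n-2)(6-\tau)$. Now
$n+4<-a=4K_0+\frac{n^2-4}{n-1}<n+13$. So
$0<\Sigma<\frac32(n+13)\le\frac{19}2(n-2)$, as required.
\end{proof}

\subsection{Minimization in dimensions four and six}
\begin{lemma}\label{min}
If $n\in\{4,6\}$, $a=a_n$ and $\lambda=1/(n-1)$, then~\eqref{ode} has a smooth
nonconstant solution on $[-1,1]$.
\end{lemma}
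\begin{proof}
Integrating $C_3$ by parts gives
\[
 2\cF=\int_{-1}^1\Bigl\{\omega^2\Bigl[\Bigl(\zeta'+\frac{a\zeta^2}{8v}\Bigr)^2
 +\kappa\frac{\zeta^4}{v^2}\Bigr]+\beta\omega\zeta^2-2F\Bigr\}\dd t,
 \qquad \kappa=-\frac{a(a+8n-16)}{64}.
\]
Here $\kappa=8/9$ for $n=4$ and $\kappa=15/4$ for $n=6$. We have $-F\ge0$, so
$\cF\ge0$ on constants. Since $\lambda B/2=-2(n+1)/(n-1)$,
expression~\eqref{lin} is negative for $j=1$. So the infimum of $\cF$ over
smooth zonal $h$ with $v>0$ is negative.

The function $-F$ grows at least like $|h|$ if $n=4$, and like $v^6$ if $n=6$.
Also $\omega\zeta^2\le\varepsilon\omega^2\zeta^4/v^2+C_\varepsilon v^2$. Hence a
minimizing sequence is bounded in $H^2(\Sph^2)$, and $\int\omega^2\zeta^4/v^2$
is bounded along it.

We claim that $v$ stays away from zero. For $n=4$, $v=1$. For $n=6$ we have
$\beta=-2$. With $\varphi=\sqrt v$ and $m=\int\omega^2\varphi'^4$,
\[
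 2\cF\ge60m-8m^{1/2}\|\varphi\|_{L^4(-1,1)}^2 .
\]
Let $G(t)=\int_0^t\omega^{-2/3}$. Then
$G(1)=\Gamma(\frac12)\Gamma(\frac13)/(2\Gamma(\frac56))<2.2$ and
$|G(t)|\le G(1)|t|$. If $\varphi$ is minimal at $t_0$, H\"older's inequality and
convexity in $G(t_0)$ give
\[
 \int(\varphi-\min\varphi)^4\le m\int|G-G(t_0)|^3
 \le m\int(G+G(1))^3\le4G(1)^3m\le49m .
\]
If $\min\varphi\to0$ along a subsequence, then $2\cF\ge(60-56)m-o(1)$. This
contradicts the negativity of the infimum, and proves the claim.

A subsequence converges weakly in $H^2(\Sph^2)$, uniformly, and in $W^{1,4}$.
By lower semicontinuity the limit is a minimizer with $v>0$, and it is
nonconstant. Its Euler--Lagrange equation is subcritical on $\Sph^2$, since
$\nabla h$ lies in every $L^r$ with $r<\infty$. Elliptic regularity makes it
smooth.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{B}]
Parts (1) and (2) are proved. Let $a\le a_n$ and put
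$\Upsilon=-B/(2(n-1))$, so that $\Upsilon\ge2(n+1)/(n-1)>2$. By Obata's
classification, a nonconstant solution of~\eqref{ode} at a realized $K$ gives a
non-Einstein metric.

Let $n\ge10$. If $\Upsilon\le6$, take $j=1$. If $\Upsilon>6$, there is an even
$j$ with $1<\Upsilon/(j(j+1))<4$, because consecutive terms of $6,20,42,\dots$
have ratio less than four. Lemmas~\ref{dense} and~\ref{bif} give an example with
$R_g>0$. Together with (2), this proves (3).

Finally let $a=a_n$. If $n=5$ or $n\ge7$, apply the same two lemmas with $j=1$
and $K_0=(n+1)/(n-1)\in(1,2)$. If $n=4$ or $n=6$, apply Lemma~\ref{min} on
$\Sph^2\times\Sph^{n-2}$.
\end{proof}

\end{document}
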